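\documentclass{article}

\usepackage{indentfirst}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{A short proof of the generation theorem\\ for sutured manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Let $F$ be a compact, oriented, connected surface. Ni proved that, starting from $F\times[0,1]$, surgery triads produce every connected sutured manifold whose positive and negative regions are both diffeomorphic to $F$. We give a short proof of this theorem. It uses ordinary Heegaard splittings and a single move, in which an arc splits one attaching curve into two simpler ones.
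\end{abstract}

\section{Introduction}

In many Floer theories, the groups of three $3$--manifolds related by consecutive surgeries on a knot fit into an exact triangle. By the five lemma, a map between two such theories which respects the triangles is an isomorphism for all three manifolds once it is an isomorphism for two of them. Bloom, Mrowka and Ozsv\'ath used this idea to study connected sums in monopole Floer homology; Lin \cite{Lin} gives an account of their argument. One is thus led to ask which manifolds can be reached from a given one by repeating this step.

\begin{defn}
Let $K$ be a framed knot in the interior of an oriented $3$--manifold $Y$. The manifold $Y$ and the results of $0$--surgery and $1$--surgery on $K$ form a {\it surgery triad}.
\end{defn}

\begin{defn}
A set of $3$--manifolds is {\it closed under surgery triads} if it contains all three members of a triad whenever it contains two of them. The set {\it generated} by $\mathcal G$ is the smallest set which contains $\mathcal G$ and is closed under surgery triads.
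\end{defn}

For closed manifolds the answer was long known as folklore.

\begin{thm}\label{thm:Closed}
The $3$--sphere generates the set of all closed, oriented, connected $3$--manifolds.
\end{thm}

This statement appears in Culler's paper \cite{Culler}, which sharpens a finite generation theorem of Baldwin and Bloom \cite{BB} for bordered manifolds. Ni \cite{Ni} wrote down a proof and extended the result to the sutured manifolds of Gabai \cite{Gabai}. As in \cite{Ni}, we do not allow toral sutures.

\begin{defn}
A {\it sutured manifold} $(M,\gamma)$ consists of a compact oriented $3$--manifold $M$ and a decomposition $\partial M=R_-(\gamma)\cup\gamma\cup R_+(\gamma)$. Here $R_-(\gamma)$ and $R_+(\gamma)$ are disjoint compact surfaces, cooriented into and out of $M$ respectively, and $\gamma$ is a possibly empty union of disjoint annuli, each joining a boundary circle of $R_-(\gamma)$ to one of $R_+(\gamma)$.
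\end{defn}

Fix a compact, oriented, connected surface $F$, with or without boundary. Write $\mathcal X$ for the set of connected sutured manifolds with $R_-(\gamma)\cong R_+(\gamma)\cong F$, up to diffeomorphism. It contains the {\it product} $(P,\delta)=(F\times[0,1],\partial F\times[0,1])$. The purpose of this note is to give a simpler proof of the following theorem.

\begin{thm}[Ni \cite{Ni}]\label{thm:Main}
The product $(P,\delta)$ generates $\mathcal X$.
\end{thm}

Taking $F=D^2$ and capping off the boundary spheres gives Theorem~\ref{thm:Closed}.

Like Ni, we induct on the genus of a Heegaard surface and on the intersection number of two non-separating attaching curves. This scheme goes back to Rourke's proof \cite{Rourke} of the Lickorish--Wallace theorem. In \cite{Ni}, one member of each triad has its Heegaard surface broken into two. The induction there consequently runs over generalized Heegaard splittings, ordered by a list of complexities, and the surgery curve is constructed in four separate cases.

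We instead do surgery on a core of one compression body, so that all three members of the triad have the same Heegaard surface. The triad comes from adding one arc to an attaching curve. The two new cycles of the resulting theta graph divide the intersection points of the old curve between them, and so both new manifolds are simpler. This one construction covers every case, and we need no input beyond the existence of handle decompositions and handle cancellation.

\begin{rem}
Lemma~\ref{lem:Triad} is the familiar Heegaard description of a surgery triad; compare \cite[Section~9]{OS}. Lemma~\ref{lem:Arc} is a variant of \cite[Lemma~3.7]{Ni}, which concerns curves meeting in at least four points with alternating signs. We prove both lemmas in full.
\end{rem}

\begin{notn}
A {\it curve} is a simple closed curve in the interior of a surface. We round corners without comment, and usually write $M$ for $(M,\gamma)$.
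\end{notn}


\section{Preliminaries}

We use two standard facts of handle theory.

\begin{itemize}
\item {\it Existence.} Every $M\in\mathcal X$ can be built from $R_-(\gamma)\times[0,1]$ by attaching first $1$--handles and then $2$--handles, one at a time, to the interior of the top surface, so that $\gamma=\partial R_-(\gamma)\times[0,1]$ and the final top surface is $R_+(\gamma)$. See \cite[Theorems~4.8 and~8.1]{Milnor}, and \cite[Proposition~2.13]{Juhasz} for the version with sutures.
\item {\it Cancellation.} If the attaching sphere of an $(i+1)$--handle meets the belt sphere of the preceding $i$--handle transversely in one point, then the two handles can be removed without changing the manifold. See \cite[Theorem~5.4]{Milnor}.
\end{itemize}

In such a decomposition of $M$, the numbers of $1$--handles and $2$--handles agree, since $\chi(R_-(\gamma))=\chi(R_+(\gamma))$.

\begin{defn}
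A {\it $k$--splitting} of $M\in\mathcal X$ is a decomposition as above with $k$ handles of each index. Its {\it Heegaard surface} $\Sigma$ is the top surface after all the $1$--handles have been attached. For $k\ge1$, its {\it diagram} is $(\Sigma,\alpha,\beta)$, where $\alpha\subset\Sigma$ is the belt circle of the last $1$--handle and $\beta\subset\Sigma$ is the attaching circle of the first $2$--handle.
\end{defn}

The surface $\Sigma$ is connected, and both curves are non-separating. Indeed, the $1$--handle with belt circle $\alpha$ is attached to a connected surface. If $\beta$ were separating, the top surface would be disconnected after the first $2$--handle and after every later one, whereas $R_+(\gamma)$ is connected.

\begin{defn}
Three curves $(\alpha,\alpha_0,\alpha_1)$ in $\Sigma$ form a {\it Farey triple} if they lie in the interior of a one-holed torus $T\subset\mathrm{int}(\Sigma)$, and can be oriented so that $[\alpha],[\alpha_0]$ is a basis of $H_1(T;\mathbb Z)$ and $[\alpha_1]=[\alpha_0]+[\alpha]$.
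\end{defn}

\begin{lem}\label{lem:Triad}
Let $M\in\mathcal X$ have a $k$--splitting with diagram $(\Sigma,\alpha,\beta)$, and let $(\alpha,\alpha_0,\alpha_1)$ be a Farey triple. Then $M$ forms a surgery triad with two manifolds $M_0,M_1\in\mathcal X$, where $M_i$ has a $k$--splitting with diagram $(\Sigma,\alpha_i,\beta)$.
\end{lem}
\begin{proof}
For $c\in\{\alpha,\alpha_0,\alpha_1\}$, let $W_c$ be $\Sigma\times[0,1]$ with a $2$--handle attached along $c\times\{0\}$. Read from the bottom up, $W_c$ is a collar together with a single $1$--handle whose belt circle is $c$. So $M=U\cup W_\alpha\cup V$, where $U$ contains the first $k-1$ of the $1$--handles and $V$ contains the $2$--handles.

Let $E$ be $\Sigma\times[0,1]$ with a $2$--handle $h$ attached along $\partial T\times\{0\}$. One component of the bottom of $E$ is the torus obtained by capping off $T$. Let $E(c)$ be the Dehn filling of this torus along $c$. It is formed by adding a $2$--handle along $c\times\{0\}$, away from $h$, and then a $3$--handle. The attaching sphere of the $3$--handle contains exactly one of the two points of the belt sphere of $h$, so these two handles cancel. Hence $E(c)\cong W_c$, by a diffeomorphism fixing $\Sigma\times\{1\}$ and $\partial\Sigma\times[0,1]$.

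We may therefore write $M=U\cup E(\alpha)\cup V$. Using the same gluing maps, put $M_i=U\cup E(\alpha_i)\cup V$. Since $E(\alpha_i)\cong W_{\alpha_i}$, this manifold has the required splitting. The core of the filling torus of $E(\alpha)$ is a knot in $M$ with meridian $\alpha$, and $M_i$ is the surgery on it with slope $\alpha_i$. The slopes $\alpha_0,\alpha_1$ are longitudes differing by one meridian. For a suitable framing they are thus the slopes $0$ and $1$, in some order.
\end{proof}


\section{Proof of the main theorem}

Let $\mathcal S$ be the set generated by $(P,\delta)$. Surgery in the interior preserves connectedness and does not affect the boundary, so $\mathcal S\subset\mathcal X$. We obtain the reverse inclusion by induction on the number of handles.

\begin{prop}\label{prop:Step}
Let $k\ge1$. If $\mathcal S$ contains every manifold in $\mathcal X$ with a $(k-1)$--splitting, then it contains every manifold in $\mathcal X$ with a $k$--splitting.
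\end{prop}

The proof rests on the following fact about curves.

\begin{lem}\label{lem:Arc}
Let $\alpha,\beta$ be non-separating curves in a connected oriented surface $\Sigma$, meeting transversely in $n\ge2$ points. Then there is a Farey triple $(\alpha,\alpha_0,\alpha_1)$ such that $\alpha_0,\alpha_1$ are transverse to $\beta$ and
\[
1\le|\alpha_i\cap\beta|\le n-1,\qquad i=0,1.
\]
\end{lem}
\begin{proof}
Orient $\alpha$, so that it has a left side and a right side. Call the $n$ components of $\alpha\setminus\beta$ {\it segments}, and the components of $\Sigma\setminus(\alpha\cup\beta)$ {\it regions}.

We first find a region which borders $\alpha$ on both sides. As $\alpha$ is non-separating, there is a path, not necessarily embedded, which leaves a segment to the left, arrives at a segment from the right, and otherwise avoids $\alpha$. Choose one which is transverse to $\beta$ and has as few crossings with $\beta$ as possible. Suppose that it crosses $\beta$ at $x$. Follow $\beta$ from $x$ until it first meets $\alpha$, and call this arc $b$. If $b$ reaches $\alpha$ from the left, replace the part of the path before $x$ with a parallel copy of $b$. If $b$ reaches $\alpha$ from the right, do this to the part after $x$. In either case, take the copy on the side of $b$ where the retained part of the path lies near $x$. This removes the crossing at $x$ and creates no new one, contradicting minimality. So the path avoids $\beta$, and its interior lies in a single region $A$.

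Next, $A$ borders at least two segments. Otherwise it lies on both sides of one segment $s$ and borders no other. Then $A\cup s$ is open and closed in $\Sigma\setminus\beta$, and misses the remaining $n-1\ge1$ segments. This is impossible, because $\beta$ is non-separating.

The set of segments with $A$ on their left and the set of segments with $A$ on their right are thus both nonempty, and their union has at least two elements. So we can choose an embedded arc $e\subset\mathrm{int}(\Sigma)$, with interior in $A$, from the left side of one segment to the right side of a {\it different} segment. Its endpoints cut $\alpha$ into two arcs $a_0,a_1$, each of which meets $\beta$. Put
\[
\alpha_0=e\cup a_0,\qquad \alpha_1=e\cup a_1.
\]
Since $e$ avoids $\beta$, the numbers $|\alpha_0\cap\beta|$ and $|\alpha_1\cap\beta|$ are positive and add up to $n$.

Finally, a regular neighborhood $T$ of the theta graph $\alpha\cup e$ is an annulus with a band joining its two boundary circles. It is orientable, so it is a one-holed torus. The curves $\alpha,\alpha_0,\alpha_1$ are the three cycles of the graph. Hence any two of them give a basis of $H_1(T;\mathbb Z)$, and $[\alpha_1]-[\alpha_0]=\pm[\alpha]$ when $\alpha_0,\alpha_1$ are both oriented along $e$. They therefore form a Farey triple.
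\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Step}]
Let $M\in\mathcal X$ have a $k$--splitting with diagram $(\Sigma,\alpha,\beta)$. An isotopy of $\beta$, carrying the later handles along, does not change $M$. So we may assume that $\alpha$ and $\beta$ are transverse. We may also assume that they meet, by pushing a finger of $\beta$ across $\alpha$ if necessary. We now induct on $n=|\alpha\cap\beta|\ge1$.

If $n=1$, the last $1$--handle cancels the first $2$--handle. Then $M$ has a $(k-1)$--splitting, so $M\in\mathcal S$.

If $n\ge2$, apply Lemma~\ref{lem:Triad} to the Farey triple given by Lemma~\ref{lem:Arc}. We get a surgery triad consisting of $M,M_0,M_1$, where $M_i$ has a $k$--splitting with diagram $(\Sigma,\alpha_i,\beta)$ and $1\le|\alpha_i\cap\beta|<n$. By induction $M_0,M_1\in\mathcal S$, and so $M\in\mathcal S$.
\end{proof}

A manifold with a $0$--splitting is the product $(P,\delta)$, and every member of $\mathcal X$ has a $k$--splitting for some $k$. Hence Proposition~\ref{prop:Step} gives $\mathcal X\subset\mathcal S$, which proves Theorem~\ref{thm:Main}.

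\end{document}
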